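\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bz}{{\bf z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Edge density of random normal matrices:\\ a short proof in the ellipse case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random normal matrices with a quadratic potential, Lee and Riser expanded the eigenvalue density at the boundary of the elliptic droplet and found the first two corrections in terms of the curvature. We give a short proof of their theorem, with a smaller error term on a larger range. A M\"obius substitution in Mehler's formula, followed by completing a square, expresses the difference between the density and its error function profile exactly as one integral against a Gaussian. Both corrections then come from the second and fourth moments of that Gaussian. No asymptotics of orthogonal polynomials are used.
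\end{abstract}

\tableofcontents

\section{Introduction and results}

Fix $0\le t<1$ and let $n$ charges $z_1,\dots,z_n\in\CC$ be placed in the external field
\[
V(z)=|z|^2-t\re(z^2)=(1-t)x^2+(1+t)y^2,\qquad z=x+iy,
\]
at random, according to the probability measure
\begin{equation}\label{eq:gibbs}
\frac1{{\mathcal Z}_n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^n\ee^{-NV(z_j)}\dd A(z_j),
\end{equation}
where $\dd A=\dd x\,\dd y$. This is the eigenvalue distribution of a random normal matrix, and also that of the elliptic Ginibre ensemble. We study the density
\[
\rho_n(z)=\frac1N\,{\mathbb E}\sum_{j=1}^n\delta(z-z_j)
\]
for large $n$, with the ratio $T=n/N>0$ held fixed. In the limit it equals $1/\pi$ inside the \emph{droplet}
\[
K=\big\{x+iy\ \big|\ \alpha x^2+\alpha^{-1}y^2\le T\big\},\qquad \alpha=\frac{1-t}{1+t},
\]
and $0$ outside. The transition takes place within a distance of order $N^{-1/2}$ from $\partial K$, and its shape is given by $\erfc(x)=\frac2{\sqrt\pi}\int_x^\infty\ee^{-r^2}\dd r$; see \cite{FH} for $t=0$ and \cite{HW} for general potentials. The main theorem of Lee and Riser \cite[Theorem 1.1]{LR} gives the next two terms. We prove it in the following sharper form.

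\begin{thm}\label{thm:main}
Fix $0\le t<1$ and $T>0$. For $z_0\in\partial K$, write $\bn$ for the outward unit normal, $\kappa>0$ for the curvature, and $\partial_s$ for the derivative in counter-clockwise arclength, all at $z_0$. As $n=NT\to\infty$,
\begin{equation}\label{eq:main}
\begin{split}
\rho_n\Big(z_0+\frac{\xi}{\sqrt N}\,\bn\Big)
={}&\frac1{2\pi}\erfc(\sqrt2\,\xi)+\frac{\kappa}{\sqrt N}\,\frac{\xi^2-1}{3\sqrt{2\pi^3}}\,\ee^{-2\xi^2}\\
&+\frac1N\frac{\ee^{-2\xi^2}}{\sqrt{2\pi^3}}
\bigg(\kappa^2\,\frac{2\xi^5-8\xi^3+3\xi}{18}
+\Big(\frac{(\partial_s\kappa)^2}{9\kappa^2}-\frac{\partial_s^2\kappa}{12\kappa}\Big)\xi\bigg)\\
&+\OO\Big(N^{-3/2}(1+|\xi|)^8\,\ee^{-2\xi^2}\Big),
\end{split}
\end{equation}
uniformly in $z_0\in\partial K$ and in real $\xi$ with $|\xi|\le N^{1/6}$.
\end{thm}

In \cite{LR} the range is $|\xi|<N^\nu$ with $0<\nu<1/6$, and the error is $\OO(N^{-3/2+9\nu})$. The error in \eqref{eq:main} is $\OO(N^{-3/2})$, so that statement is included.

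\begin{remark}
The proof in \cite{LR} inserts a WKB expansion of the Hermite polynomials into a Christoffel--Darboux type identity for $\partial\rho_n$ and integrates outward from the bulk. Byun and Ebke \cite{BE} follow the same route for the kernel. Akemann, Duits and Molag \cite{ADM} use Mehler's formula to write the kernel as a single contour integral. From that integral Molag \cite{Molag} obtains \eqref{eq:main} through order $N^{-1/2}$, also with a Gaussian factor in the error, by steepest descent with a saddle point that merges with a pole. For general potentials, Ameur \cite{Ameur} identifies the term of order $N^{-1/2}$, and Byun, Hedenmalm, Wennman and Yoo \cite{BHWY} obtain higher terms. Both of these works build on the asymptotic theory of planar orthogonal polynomials \cite{HW}.
\end{remark}

The works closest to ours are \cite{ADM,Molag}, and we start from the same contour integral. We add two observations. First, after a M\"obius substitution the integrand depends on the ellipse only through the resolvent and the characteristic polynomial of the $2\times2$ matrix that defines it, and on a normal line one can complete the square in the exponent \emph{exactly}. This gives a formula for $\rho_n-\frac1{2\pi}\erfc$ at finite $n$ (Proposition \ref{prop:exact}), to which Taylor's theorem applies directly. Second, all the geometry in \eqref{eq:main} comes from differentiating one vector identity twice (Lemma \ref{lem:geom}).

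Section \ref{sec:facts} proves Mehler's formula and the curvature identities. Section \ref{sec:exact} derives the exact formula, and Section \ref{sec:density} deduces Theorem \ref{thm:main} from it. Section \ref{sec:disc} comments on higher corrections and on the earlier proofs.

\section{Useful definitions and facts}\label{sec:facts}

Let $p_j$ be the orthonormal polynomial of degree $j$ for the measure $\ee^{-NV}\dd A$. The only fact about \eqref{eq:gibbs} that we quote is the standard formula (see, for instance, \cite{Forrester})
\begin{equation}\label{eq:rho}
\rho_n(z)=\frac1N\sum_{j=0}^{n-1}|p_j(z)|^2\ee^{-NV(z)}.
\end{equation}
The next lemma is classical. It combines the planar orthogonality of the Hermite polynomials \cite{EM} with Mehler's formula. We include a proof, since both follow from one Gaussian integral, in the manner of \cite{Bargmann}.

\begin{lemma}\label{lem:mehler}
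For $z=x+iy$ and $|u|<1$, the series $\frac\pi N\sum_{j\ge0}|p_j(z)|^2\ee^{-NV(z)}u^j$ converges to
\begin{equation}\label{eq:G}
G(u)=\sqrt{\frac{1-t^2}{1-t^2u^2}}\,
\exp\bigg[N(u-1)\Big(\frac{(1-t)x^2}{1+tu}+\frac{(1+t)y^2}{1-tu}\Big)\bigg].
\end{equation}
\end{lemma}

\begin{proof}
For $-1<c<1$ and $\lambda,\mu\in\CC$, integrating separately over the real and imaginary parts of $\zeta$ gives
\begin{equation}\label{eq:gauss}
\frac1\pi\int_\CC\ee^{-|\zeta|^2+c\re(\zeta^2)+\lambda\zeta+\mu\overline\zeta}\,\dd A(\zeta)
=\frac1{\sqrt{1-c^2}}\exp\bigg[\frac{(\lambda+\mu)^2}{4(1-c)}-\frac{(\lambda-\mu)^2}{4(1+c)}\bigg].
\end{equation}
Define polynomials $P_j$, of degree $j$ and with real coefficients, by
\[
E(z,\zeta):=\exp\Big(\sqrt{1-t^2}\,z\zeta-\frac t2\zeta^2\Big)=\sum_{j\ge0}P_j(z)\frac{\zeta^j}{\sqrt{j!}}.
\]
By \eqref{eq:gauss} with $c=t$,
\[
\frac1\pi\int_\CC E(z,\zeta)E(\overline z,\eta)\,\ee^{-V(z)}\dd A(z)=\frac{\ee^{\zeta\eta}}{\sqrt{1-t^2}}.
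\]
Comparing Taylor coefficients in $\zeta$ and $\eta$ shows that the $P_j$ are orthogonal and that $p_j(z)=\sqrt{N/\pi}\,(1-t^2)^{1/4}P_j(\sqrt Nz)$. Next, the monomials $\zeta^j/\sqrt{\pi j!}$ are orthonormal for $\ee^{-|\zeta|^2}\dd A$. So for $0<u<1$, Parseval's identity and \eqref{eq:gauss} with $c=-tu$ give
\begin{align*}
\sum_{j\ge0}|P_j(z)|^2u^j&=\frac1\pi\int_\CC|E(z,\sqrt u\,\zeta)|^2\,\ee^{-|\zeta|^2}\dd A(\zeta)\\
&=\frac1{\sqrt{1-t^2u^2}}\exp\bigg[u(1-t^2)\Big(\frac{x^2}{1+tu}+\frac{y^2}{1-tu}\Big)\bigg].
\end{align*}
Replace $z$ by $\sqrt Nz$ and multiply by $\sqrt{1-t^2}\,\ee^{-NV(z)}$. This gives \eqref{eq:G} for $0<u<1$, and hence for $|u|<1$.
\end{proof}

Note that $G$ is analytic in a neighborhood of the closed unit disk.

We turn to the ellipse. From now on $\bz,\bz_0\in\RR^2$ are the points $z,z_0$ written as vectors, and the normal $\bn=(n_x,n_y)$ and the counter-clockwise unit tangent $\bt$ are also read as vectors. The dot product is extended bilinearly to $\CC^2$. Put
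\[
M=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix},\qquad \det M=1.
\]
Then $\partial K$ is the curve $\bz_0\cdot M\bz_0=T$, and therefore
\begin{equation}\label{eq:normal}
M\bz_0=h\,\bn,\qquad h:=|M\bz_0|.
\end{equation}
On $\partial K$ the function $h$ lies between two positive constants. We abbreviate
\[
a=\bn\cdot M\bn,\qquad \chi=\frac{(\partial_s\kappa)^2}{9\kappa^2}-\frac{\partial_s^2\kappa}{12\kappa}.
\]

\begin{lemma}\label{lem:geom}
At every point of $\partial K$,
\[
\bt\cdot M\bt=h\kappa,\qquad h^3\kappa=T,\qquad \frac{\kappa a}h=\kappa^2-4\chi.
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:normal} twice, using $\partial_s\bz_0=\bt$, $\partial_s\bn=\kappa\bt$ and $\partial_s\bt=-\kappa\bn$:
\[
M\bt=(\partial_sh)\,\bn+h\kappa\,\bt,\qquad
-\kappa M\bn=(\partial_s^2h-h\kappa^2)\,\bn+(2\kappa\,\partial_sh+h\,\partial_s\kappa)\,\bt.
\]
Thus $\bt\cdot M\bt=h\kappa$ and $\kappa a/h=\kappa^2-\partial_s^2h/h$. By \eqref{eq:normal} and Cramer's rule in the basis $(\bn,\bt)$,
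\[
T=h^2\,\bn\cdot M^{-1}\bn=h^2\,\bt\cdot M\bt=h^3\kappa.
\]
Hence $h=T^{1/3}\kappa^{-1/3}$, which gives $\partial_s^2h/h=\frac49(\partial_s\kappa)^2/\kappa^2-\frac13\partial_s^2\kappa/\kappa=4\chi$.
\end{proof}

\section{Exact formula for the density}\label{sec:exact}

On the strip $\Sigma=\{w\in\CC:|\re w|<\alpha\}$ define
\begin{align}
R(w)&=\bn\cdot(I-wM)^{-1}\bn=\frac{n_x^2}{1-\alpha w}+\frac{n_y^2}{1-w/\alpha}=\frac{1-h\kappa w}{\det(I-wM)},\label{eq:R}\\
g(w)&=w-\frac12\log\frac{1+w}{1-w}.\label{eq:g}
\end{align}
The last form of $R$ is again Cramer's rule in the basis $(\bn,\bt)$. Since $h\kappa=\bt\cdot M\bt$ lies in $[\alpha,\alpha^{-1}]$, the functions $1\pm w$, $1-\alpha^{\pm1}w$, $1-h\kappa w$ and $R$ all have positive real part on $\Sigma$. All square roots and logarithms below are the analytic branches on $\Sigma$ that equal $1$ and $0$, respectively, at $w=0$.

\begin{prop}\label{prop:exact}
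Let $n=NT$, $\eps=N^{-1/2}$, $z_0\in\partial K$, and let $\xi\in\RR$ satisfy $\eps|\xi|<\alpha h$. Then
\begin{equation}\label{eq:exact}
\rho_n(z_0+\eps\xi\bn)=\frac1{2\pi}\erfc(\sqrt2\,\xi)-\frac{\ee^{-2\xi^2}}{2\pi^2}\int_\RR\frac{UW-1}{q}\,\ee^{-2v^2}\dd v,
\end{equation}
where $q=iv-\xi$, $w=\eps q/h$, and
\[
U=\sqrt{R(w)}\,\ee^{-2(R(w)-1)v^2},\qquad W=\frac{\ee^{2ng(w)}}{\sqrt{1-\eps\kappa q}}.
\]
\end{prop}

\begin{proof}
Let $z=z_0+\eps\xi\bn$. By \eqref{eq:rho} and Lemma \ref{lem:mehler}, $\pi\rho_n(z)$ is the coefficient of $u^{n-1}$ in $G(u)/(1-u)$:
\[
\pi\rho_n(z)=\frac1{2\pi i}\oint\frac{G(u)}{u^n}\,\frac{\dd u}{1-u}.
\]
Fix $0<c<\alpha$ and take as contour the positively oriented circle with diameter $[-1,\frac{1-c}{1+c}]$. It is the image of the upward line $\re w=-c$ under $u=\frac{1+w}{1-w}$. With this substitution,
\[
\frac{\dd u}{1-u}=-\frac{\dd w}{w(1-w)},\qquad
\frac{1\pm t}{1\pm tu}=\frac{1-w}{1-\alpha^{\pm1}w},\qquad
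\frac{(u-1)(1\pm t)}{1\pm tu}=\frac2{1-\alpha^{\pm1}w}-2,
\]
and so
\begin{equation}\label{eq:line}
\pi\rho_n(z)=-\frac1{2\pi i}\int_{\re w=-c}
\frac{\exp\big[2N\big(\bz\cdot(I-wM)^{-1}\bz-|z|^2\big)\big]}{\sqrt{\det(I-wM)}}
\Big(\frac{1-w}{1+w}\Big)^n\frac{\dd w}w.
\end{equation}
For fixed $n$ the integrand is $\OO(|w|^{-2})$ as $w\to\infty$ in $\Sigma$.

Now we complete the square. By \eqref{eq:normal} we have $\bz_0\cdot\bn=T/h$ and
\[
\bz=(I-wM)\bz_0+(\eps\xi+hw)\,\bn.
\]
Therefore
\begin{align*}
\bz\cdot(I-wM)^{-1}\bz&=|z_0|^2-Tw+2(\eps\xi+hw)\,T/h+(\eps\xi+hw)^2R(w),\\
|z|^2&=|z_0|^2+2\eps\xi\,T/h+\eps^2\xi^2.
\end{align*}
Subtracting, and writing $w=\eps q/h$ with $q$ a complex variable, we obtain
\begin{equation}\label{eq:square}
2N\big(\bz\cdot(I-wM)^{-1}\bz-|z|^2\big)=2nw+2(q+\xi)^2R(w)-2\xi^2.
\end{equation}
By \eqref{eq:R}, \eqref{eq:g} and \eqref{eq:square}, formula \eqref{eq:line} reads
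\begin{equation}\label{eq:one}
\pi\rho_n(z)=-\frac{\ee^{-2\xi^2}}{2\pi i}\int_L\sqrt{R(w)}\,\ee^{2(q+\xi)^2R(w)}\,W\,\frac{\dd q}q,
\end{equation}
where $L$ is the upward line $\re q=-ch/\eps$.

On $L$ we have $-\ee^{4\xi q}/q=4\int_\xi^\infty\ee^{4rq}\dd r$. Also $\int_L\ee^{2q^2+4rq}\dd q=i\sqrt{\pi/2}\,\ee^{-2r^2}$. By Fubini's theorem,
\begin{equation}\label{eq:two}
\frac12\erfc(\sqrt2\,\xi)=\sqrt{\frac2\pi}\int_\xi^\infty\ee^{-2r^2}\dd r
=-\frac{\ee^{-2\xi^2}}{2\pi i}\int_L\ee^{2(q+\xi)^2}\,\frac{\dd q}q.
\end{equation}
Subtract \eqref{eq:two} from \eqref{eq:one}. The poles at $q=0$ cancel, because $R=W=1$ there. The difference of the integrands is thus analytic in the strip $|\re q|<\alpha h/\eps$, and it is $\OO(|q|^{-2})$ at infinity in that strip. We may therefore move $L$ to the line $q=iv-\xi$, $v\in\RR$, which gives \eqref{eq:exact}.
\end{proof}

\begin{remark}
Removing a pole by subtracting an error function is a classical device; see \cite{vdW}, and \cite{Molag} in the present setting. What \eqref{eq:square} provides is that no further change of variable is needed, and that the contour remains a straight line.
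\end{remark}

\section{Density near the boundary}\label{sec:density}

In this section $|\xi|\le N^{1/6}$ and $N$ is large, so Proposition \ref{prop:exact} applies, and we keep its notation. All constants, including the threshold for $N$, depend only on $t$ and $T$.

\subsection{Expansion of the integrand}

We first discard large $v$.

\begin{lemma}\label{lem:tail}
The part $|v|>N^{1/6}$ of the integral in \eqref{eq:exact} is $\OO(\ee^{-\delta N^{1/3}})$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Write $w=\sigma+i\tau$, where $\sigma=-\eps\xi/h=\OO(N^{-1/3})$ and $\tau=\eps v/h$. Here $|\sigma|\le|\tau|$. For $\lambda=\alpha^{\pm1}$ we have $|1-\lambda w|\ge\lambda|\tau|$ and
\[
\re\frac1{1-\lambda w}=\frac{1-\lambda\sigma}{(1-\lambda\sigma)^2+\lambda^2\tau^2}\ge\frac{c}{1+\tau^2}
\]
with a constant $c>0$. Hence $|\det(I-wM)|\ge\tau^2$ and $\re R(w)\ge c/(1+\tau^2)$.

The real part of $g$ vanishes at $i\tau$. On the segment from $i\tau$ to $w$, the derivative $g'(\zeta)=-\zeta^2/(1-\zeta^2)$ has modulus at most $2\tau^2/(1-\sigma^2+\tau^2)\le4\tau^2/(1+\tau^2)$. Since $n\tau^2=Tv^2/h^2$, it follows that
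\[
2n\,|\re g(w)|\le\frac{8T|\sigma|}{h^2}\,\frac{v^2}{1+\tau^2}\le\frac{c\,v^2}{1+\tau^2}.
\]
Finally, $v^2/(1+\tau^2)=(v^{-2}+\eps^2h^{-2})^{-1}\ge N^{1/3}/2$ and $|q|\ge|v|$. Altogether,
\[
\Big|\frac{UW}q\Big|\,\ee^{-2v^2}
=\frac{\ee^{-2v^2\re R(w)+2n\re g(w)}}{|q|\,|\det(I-wM)|^{1/2}}
\le\frac{h\sqrt N}{v^2}\,\ee^{-cN^{1/3}/2}.
\]
The other term of the integrand is at most $\ee^{-2v^2}$ in modulus. Integrating over $|v|>N^{1/6}$ proves the lemma.
\end{proof}

For the remaining $v$ we use Taylor's theorem. Put
\[
m=1+|\xi|+|v|,\qquad f=\frac12-2v^2,\qquad \widetilde f=|M\bn|^2f+\frac{a^2}2\Big(f^2-\frac12\Big).
\]

\begin{lemma}\label{lem:taylor}
For $|v|\le N^{1/6}$ we have $(UW-1)/q=\eps B_1+\eps^2B_2+\OO(\eps^3m^8)$, where
\begin{align*}
B_1&=\kappa\Big(\frac12-\frac23q^2\Big)+\frac ahf,\\
B_2&=\kappa^2\Big(\frac38q-\frac13q^3+\frac29q^5\Big)+\frac{\kappa a}h\Big(\frac12q-\frac23q^3\Big)f+\frac{q\widetilde f}{h^2}.
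\end{align*}
\end{lemma}

\begin{proof}
Here $|q|\le m$, $\eps m^3\le27$ and $w=\OO(N^{-1/3})$. For $k\ge1$, let $\OO_k$ stand for any quantity that is $\OO(\eps^k|q|m^{3k-1})$. Such quantities are bounded, an $\OO_{k+1}$ is also an $\OO_k$, and $\OO_j\OO_k=\OO_{j+k}$.

We have $g(w)=-w^3/3+\OO(|w|^5)$, and $nw^3=\eps\kappa q^3$ because $T=h^3\kappa$. Also $R(w)=1+aw+|M\bn|^2w^2+\OO(|w|^3)$. Hence
\begin{align*}
\log W&=\eps\kappa\Big(\frac12q-\frac23q^3\Big)+\frac{\eps^2\kappa^2}4q^2+\OO_3,\\
\log U&=awf+w^2\Big(|M\bn|^2f-\frac{a^2}4\Big)+\OO_3.
\end{align*}
In each line the first term is $\OO_1$ and the second is $\OO_2$. Since $\ee^S=1+S+S^2/2+\OO(|S|^3)$ for bounded $S$, we get
\begin{align*}
W&=1+\eps\kappa\Big(\frac12q-\frac23q^3\Big)+\eps^2\kappa^2\Big(\frac38q^2-\frac13q^4+\frac29q^6\Big)+\OO_3,\\
U&=1+awf+w^2\widetilde f+\OO_3.
\end{align*}
Multiply these, insert $w=\eps q/h$, subtract $1$ and divide by $q$.
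\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\langle B\rangle=\sqrt{2/\pi}\int_\RR B\,\ee^{-2v^2}\dd v$. We insert Lemmas \ref{lem:tail} and \ref{lem:taylor} into \eqref{eq:exact}. For $|v|>N^{1/6}$ both $B_1$ and $B_2$ are $\OO(|v|^5)$, so their integrals can be extended to $\RR$ at a cost of $\OO(\ee^{-N^{1/3}})$. Since $\langle m^8\rangle=\OO((1+|\xi|)^8)$, we obtain
\begin{equation}\label{eq:final}
\rho_n(z_0+\eps\xi\bn)=\frac{\erfc(\sqrt2\,\xi)}{2\pi}
-\frac{\ee^{-2\xi^2}}{2\sqrt{2\pi^3}}\Big(\eps\langle B_1\rangle+\eps^2\langle B_2\rangle+\OO\big(\eps^3(1+|\xi|)^8\big)\Big).
\end{equation}
The odd moments of $v$ vanish, while $\langle v^2\rangle=\frac14$ and $\langle v^4\rangle=\frac3{16}$. For $q=iv-\xi$ this gives
\[
\langle q\rangle=-\xi,\quad\langle q^2\rangle=\xi^2-\frac14,\quad
\langle q^3\rangle=-\xi^3+\frac34\xi,\quad
\langle q^5\rangle=-\xi^5+\frac52\xi^3-\frac{15}{16}\xi.
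\]
It also gives $\langle f\rangle=0$, $\langle v^2f\rangle=-\frac14$ and $\langle f^2\rangle=\frac12$. So $f$ and $\widetilde f$ are even functions of $v$ with mean zero, and
\[
\langle qf\rangle=\langle q\widetilde f\rangle=0,\qquad\langle q^3f\rangle=3\xi\langle v^2f\rangle=-\frac34\xi.
\]
Therefore
\begin{align*}
-\frac12\langle B_1\rangle&=\kappa\,\frac{\xi^2-1}3,\\
-\frac12\langle B_2\rangle&=\kappa^2\Big(\frac19\xi^5-\frac49\xi^3+\frac5{12}\xi\Big)-\frac{\kappa a}{4h}\,\xi
=\kappa^2\,\frac{2\xi^5-8\xi^3+3\xi}{18}+\chi\,\xi,
\end{align*}
where the last step uses $\kappa a/h=\kappa^2-4\chi$ from Lemma \ref{lem:geom}. With these values, \eqref{eq:final} is \eqref{eq:main}. \qed

\section{Discussions}\label{sec:disc}

\subsection{Higher corrections}

Further terms need no new estimates. The coefficient of $\eps^j$ in $\log(UW)$ is a polynomial in $q$ and $v$ that is divisible by $q$ and has degree at most $j+2$. So the $j$th term is $\OO_j$, and the remainder after $k$ terms is $\OO_{k+1}$. Keeping $k$ terms in the proof of Lemma \ref{lem:taylor} gives polynomials $B_1,\dots,B_k$ such that \eqref{eq:final} holds with the bracket replaced by
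\[
\sum_{j=1}^k\eps^j\langle B_j\rangle+\OO\big(\eps^{k+1}(1+|\xi|)^{3k+2}\big).
\]

\subsection{Comparison with earlier proofs}

The identity used in \cite{LR} determines only the derivative of $\rho_n$. To fix the constant of integration one has to control the density from the origin up to the edge. There this is done with bounds on the Hermite polynomials that are uniform near the foci, taken from Riemann--Hilbert analysis, and with the global positivity of an effective potential. In \eqref{eq:one} the density itself appears, and the bulk value $1/\pi$ is accounted for by the pole at $q=0$. The WKB corrections, the exterior conformal map and the Schwarz function do not enter, so they need not be converted into curvatures. Lemma \ref{lem:geom} takes the place of that conversion.

In \cite{ADM,Molag} the saddle points of the contour integral are located in elliptic coordinates, a separate inequality justifies the deformation of the contour, and the case $t=0$ is treated on its own in \cite{Molag}. Here \eqref{eq:square} displays the Gaussian directly for all $0\le t<1$, no saddle point is computed, and the only global estimate is Lemma \ref{lem:tail}. This is why the term of order $1/N$ takes only a few lines. The papers \cite{LR,ADM,Molag} also treat the kernel off the diagonal, which we do not consider, and unlike \cite{Ameur,BHWY} our argument is tied to the quadratic potential.

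\end{document}
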